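\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{Leaf-wise intersections on centrally symmetric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
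Albers and Frauenfelder showed that a centrally symmetric, star-shaped hypersurface in $\R^{2n}$ carries, for each centrally symmetric Hamiltonian perturbation, infinitely many leaf-wise intersection points or one on a closed characteristic. We prove this, with a sharp linear growth estimate, for all centrally symmetric hypersurfaces of restricted contact type that enclose the origin. Without any contact hypothesis we prove it for almost every energy level. We also show that the result fails for a contact type hypersurface in $\R^4$, and that for every $n\geq2$ a star-shaped hypersurface can have exactly two leaf-wise intersection points.
\end{abstract}
\maketitle

\section{Introduction}

We equip $\R^{2n}=\C^n$ with $\om=d\lambda_0$, where $\lambda_0=\frac12\sum(x_jdy_j-y_jdx_j)$. On a closed hypersurface $S$ the kernel of $\om|_S$ is a line field. Its integral curves are the leaves, or characteristics, of $S$. We orient them by the Hamiltonian vector field of a defining function of $S$ which increases outwards. Following Moser \cite{Mo}, a point $x\in S$ is a \emph{leaf-wise intersection point} of a symplectomorphism $\psi$ if $x$ and $\psi(x)$ lie on the same leaf. The hypersurface is of \emph{contact type} if $\om|_S$ has a primitive which is nowhere zero on the line field, and of \emph{restricted contact type} if some primitive of $\om$ on all of $\R^{2n}$ has this property. It is \emph{star-shaped} if $\lambda_0$ has this property.

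We call $S$ \emph{symmetric} if it is closed and connected, satisfies $S=-S$, and encloses the origin. As in \cite{AF}, $D_{\om,\Z/2}$ is the group of symplectomorphisms of $\R^{2n}$ with $\psi(-z)=-\psi(z)$. Each element is isotopic to the identity in this group, since $\psi(tz)/t$ joins $\psi$ to a linear map. The starting point of this article is the following pair of results.

\begin{Thm}\label{thm:old}
Let $S$ be symmetric and let $\psi\in D_{\om,\Z/2}$.
\begin{enumerate}
\item[(a)] {\rm(Ekeland--Hofer \cite[Theorem 1]{EH})} If $S$ is of restricted contact type, then $\psi$ has a leaf-wise intersection point.
\item[(b)] {\rm(Albers--Frauenfelder \cite[Theorem 1.2]{AF})} If $S$ is star-shaped, then $\psi$ has infinitely many leaf-wise intersection points, or has one on a closed characteristic.
\end{enumerate}
\end{Thm}

We obtain the conclusion of (b) under the hypothesis of (a), in a quantitative form. A \emph{chord} is a positively oriented path in a leaf from a point $x$ to $\psi(x)$, taken up to reparametrization. On a closed leaf it may go around several times. The \emph{area} of a path $\gamma$ is $\int_\gamma\lambda_0$. We write $\nu(T)$ for the number of chords with area in $[0,T]$. If the leaf through $x$ is closed, $a(x)$ denotes the area of one turn.

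\begin{Thm}\label{thm:main}
Let $S$ be a symmetric hypersurface of restricted contact type contained in $\{|z|\leq R\}$, and let $\psi\in D_{\om,\Z/2}$. Then the following hold.
\begin{enumerate}
\item[(i)] $\psi$ has infinitely many leaf-wise intersection points, or has one on a closed characteristic.
\item[(ii)] There is a constant $C$ such that $\nu(T)\geq\dfrac{4n}{\pi R^2}\,T-C$ for all $T\geq0$.
\item[(iii)] If there are only finitely many leaf-wise intersection points, then
\[
\sum_x\frac1{a(x)}\geq\frac{4n}{\pi R^2},
\]
where $x$ runs over those which lie on closed characteristics of positive area.
\end{enumerate}
\end{Thm}

For almost every energy level no contact hypothesis is needed.

\begin{Thm}\label{thm:ae}
Let $F:\R^{2n}\to\R$ be smooth and even, with $F(z)\to\infty$ as $|z|\to\infty$, and let $\psi\in D_{\om,\Z/2}$. Then for almost every $\rho>F(0)$ the conclusions {\rm(i)--(iii)} hold for $S=F^{-1}(\rho)$ and $R=\max_S|z|$.
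\end{Thm}

One would like to replace ``almost every'' by ``every'', at least for levels of contact type, as one can for closed characteristics. This is impossible, even for Theorem \ref{thm:old}(a).

\begin{Thm}\label{thm:none}
Let $n\geq2$. The unitary map $\psi(z)=(z_2,\dots,z_n,-z_1)$ has no leaf-wise intersection point on
\begin{enumerate}
\item[(i)] a certain symmetric real analytic sphere in $\R^{2n}$, which is a $C^\infty$-limit of symmetric star-shaped hypersurfaces;
\item[(ii)] a certain symmetric hypersurface of contact type, if $n=2$.
\end{enumerate}
\end{Thm}

We do not know whether (ii) has an analogue for $n\geq3$.

It remains to ask how few leaf-wise intersection points there can be. On a round sphere Theorem \ref{thm:main}(iii) gives at least $2n$ pairs $\pm x$. This is the least number of critical points of a function on $\RP^{2n-1}$, so the analogy with the Arnold conjecture suggests the same bound for all symmetric star-shaped hypersurfaces. In fact the single pair found by Ekeland and Hofer is optimal.

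\begin{Thm}\label{thm:two}
For every $n\geq2$ there are a symmetric star-shaped hypersurface in $\R^{2n}$ and a map $\psi\in D_{\om,\Z/2}$ with exactly two leaf-wise intersection points.
\end{Thm}

\begin{Rmk}
The constant $4n/\pi R^2$ is sharp. Let $S=\{|z|=R\}$ and $\psi(z)_j=b_jx_j+iy_j/b_j$ with distinct $b_j>1$. If $\psi(z)=e^{it}z$ and $z_j\neq0$, then $(b_j+1/b_j)\cos t=2$, and $t$ determines $z_j$ up to a real factor. So there are exactly $4n$ leaf-wise intersection points, each with $a(x)=\pi R^2$.
\end{Rmk}

\begin{Rmk}
The version of Theorem \ref{thm:old}(a) quoted in \cite{AF} does not say that $S$ encloses the origin, but this is needed. For $n\geq2$ let $F=(|x|-1)^2+|y|^2$ and $S=\{F=1/16\}$. The primitive $\lambda=-y\cdot dx+\frac12d\big((|x|-1)\langle x,y\rangle/|x|\big)$, with the function cut off near $x=0$, satisfies $\lambda(X_F)\geq F>0$ on $S$. Yet $x+iy\mapsto3x+iy/3$ displaces $S$.
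\end{Rmk}

\begin{Rmk}
We mention related work. Theorem \ref{thm:old} is discussed for linear $\psi$ by Jin and Lu \cite{JL}. Growth rates of leaf-wise intersections in cotangent bundles are due to Macarini, Merry and Paternain \cite{MMP}. Sandon \cite{Sa} proved the Arnold type bound for translated points on $\RP^{2n-1}$ with its standard contact form. Cant, Kilgore and Zhang \cite{CKZ} find translated points on quotients of contact manifolds whose filling has a fixed point. These last two articles treat contactomorphisms of the hypersurface, not arbitrary symplectomorphisms of the ambient space. For unrestricted contact type, Kang \cite{Ka} has an existence result under conditions on the Hofer norm and the support of the perturbation. Ginzburg and G\"urel \cite{GG} used plugs to construct hypersurfaces without leaf-wise intersections for $C^0$-small Hamiltonians. Their hypersurfaces are not of contact type.

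Our proofs do not use Floer homology. The spectral values below are a $\Z/2$-version, perturbed by $\psi$, of the Ekeland--Hofer capacities \cite{EH2}. The idea of using a whole sequence of equivariant spectral values is that of \cite{AF}. Separating the two Hamiltonians in time and bounding the length of a chord by its action is familiar from \cite{AF2,Gu}. Theorem \ref{thm:ae} uses Struwe's monotonicity argument \cite{St}.
\end{Rmk}

\section{Equivariant spectral values}

Our sign convention is $X_K=i\nabla K$, that is, $\om(X_K,\cdot)=-dK$. We write $\phi_K^t$ for the flow, $\phi_K=\phi_K^1$, and $\|\cdot\|$ for the $L^2$-norm on $S^1=\R/\Z$.

The genus $\gen(A)$ of a closed set $A=-A$ in a finite dimensional vector space is the least $d$ for which there is an odd continuous map $A\to\R^d\setminus\{0\}$. It is $0$ for $A=\emptyset$, and $\infty$ if there is no such map. We use the following standard facts, see \cite[Chapter 7]{Ra}. An odd continuous map $A\to B$ forces $\gen(A)\leq\gen(B)$. Moreover $\gen(A\cup B)\leq\gen(A)+\gen(B)$ and $\gen(S^{d-1})=d$. A set which misses a linear subspace of codimension $d$ has genus at most $d$.

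For a smooth function $K:S^1\times\C^n\to\R$ which is even in $z$, let
\[
\A_K(z)=\int z^*\lambda_0-\int_0^1K(t,z(t))\,dt .
\]
Let $E_N$ be the space of loops $z=\sum_{|k|\leq N}z_ke^{2\pi ikt}$, and let $P_N$ be the $L^2$-projection onto it. Then $\int z^*\lambda_0=\sum\pi k|z_k|^2$, and the $L^2$-gradient of $\A_K|_{E_N}$ is
\[
\nabla_N\A_K(z)=-i\big(\dot z-P_NX_K(z)\big).
\]
For $j\geq1$ we define
\[
c_j(K)=\sup\big\{c:\ \gen\big(E_N\cap\{\A_K\geq c\}\big)>2nN-j\ \text{ for all large }N\big\}\in[\A_K(0),\infty].
\]
Clearly $c_j\leq c_{j+1}$, and for a constant $C$
\begin{equation}\label{eq:mono}
K\leq K'+C\quad\Longrightarrow\quad c_j(K)\geq c_j(K')-C .
\end{equation}

Fix a smooth function $\chi\geq0$ with support in $(\frac13,\frac23)$ and integral $1$. The Hamiltonians we use vanish for $t\in[0,\frac13]$, and we locate a loop by $\ev(z)=3\int_0^{1/3}z\,dt$. This map is linear and $|\ev(z)|\leq2\|z\|$.

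\begin{Lemma}\label{lem:deform}
Let $K^\tau$, $\tau\in[0,1]$, be a smooth family of even Hamiltonians with $\p_\tau K^\tau\leq0$, and put $\A^\tau=\A_{K^\tau}$. Let $U=-U\subset\C^n$ be closed with $\gen(U)\leq l$. Suppose that $\delta>0$ and
\[
c<c_j(K^0),\qquad c_{j+l}(K^1)<c+\delta^2 .
\]
Then for infinitely many $N$ there is $(\tau,z)\in[0,1]\times E_N$ with
\begin{equation}\label{eq:almost}
\begin{gathered}
c\leq\A^\tau(z)\leq c+\delta^2,\qquad\|\nabla_N\A^\tau(z)\|\leq\delta,\\
\p_\tau\A^\tau(z)\leq\delta^2,\qquad\dist(\ev(z),\C^n\setminus U)\leq2\delta .
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that there is no such pair for all large $N$. For large $N$ the set
\[
A=\big\{z\in E_N:\ \A^0(z)\geq c,\ \ev(z)\in\overline{\C^n\setminus U}\big\}
\]
has genus greater than $2nN-j-l$, by subadditivity. We move it by the equation
\[
\frac{dz}{d\tau}=\frac{\delta\,\nabla_N\A^\tau(z)}{\max(\delta,\|\nabla_N\A^\tau(z)\|)} .
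\]
The right hand side is odd, locally Lipschitz, and of norm at most $\delta$. Along a solution starting in $A$, the function $\tau\mapsto\A^\tau(z(\tau))$ is nondecreasing and the last condition in \eqref{eq:almost} holds. If $\A^1(z(1))<c+\delta^2$, the first condition also holds throughout. Then for each $\tau$ the second or the third condition fails, so $\frac d{d\tau}\A^\tau(z(\tau))>\delta^2$, which is absurd. Hence $A$ has an odd continuous map to $E_N\cap\{\A^1\geq c+\delta^2\}$. This gives $c_{j+l}(K^1)\geq c+\delta^2$, a contradiction.
\end{proof}

The next lemma allows us to let $N\to\infty$.

\begin{Lemma}\label{lem:limit}
{\rm(a)} Suppose that, along a sequence $N\to\infty$, we have $K_N\to K$ in $C^1_{\rm loc}$, the loops $z_N\in E_N$ are bounded in $H^1$, and $\|\nabla_N\A_{K_N}(z_N)\|\leq\delta_N\to\delta$. Then a subsequence converges uniformly to a loop $z\in H^1$ with $\|\dot z-X_K(z)\|\leq\delta$, and $\A_{K_N}(z_N)\to\A_K(z)$.

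{\rm(b)} Let $b\in\R\setminus\pi\Z$ and $\chi_s=1-s+s\chi$. There is $C$ such that for all large $N$
\[
\|z\|_{H^1}\leq C\|\dot z-P_N(2ib\chi_sz)\|\qquad\text{for all }z\in E_N,\ s\in[0,1].
\]
\end{Lemma}

\begin{proof}
(a) Take a subsequence which converges uniformly and weakly in $H^1$. Then $\dot z_N\to\dot z$ weakly and $P_NX_{K_N}(z_N)\to X_K(z)$ strongly in $L^2$. Both claims follow.

(b) The equation $\dot z=2ib\chi_sz$ has monodromy $e^{2ib}\neq1$. So $z\mapsto\dot z-2ib\chi_sz$ is an isomorphism $H^1\to L^2$, with inverse bounded uniformly in $s$. The error term satisfies $\|(1-P_N)(\chi_sz)\|\leq C'\|z\|_{H^1}/N$ and can be absorbed.
\end{proof}

For the rest of this section we fix a smooth even function $F:\C^n\to\R$ which equals $|z|^2$ outside a compact set. We also fix a smooth even Hamiltonian $H$ with compact support in $(\frac23,1)\times\C^n$. The function
\[
G(y)=\int_0^1\big(\lambda_0(X_H)-H\big)(t,\phi_H^t(y))\,dt
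\]
is even and compactly supported. Let $C_0$ be a bound for $|G|$ and $|H|$.

For $\rho>F(0)$ let $\K_\rho$ be the set of smooth nondecreasing functions $\kappa:\R\to[0,\infty)$ which vanish on a neighborhood of $(-\infty,\rho]$ and are affine with positive slope near $+\infty$. We put
\[
K_\kappa(t,z)=\chi(t)\,\kappa(F(z))+H(t,z),\qquad\sigma_j(\rho)=\inf_{\kappa\in\K_\rho}c_j(K_\kappa).
\]
The \emph{spectral values} $\sigma_j(\rho)$ are nondecreasing in $j$. Since $\K_\rho=\bigcup_{\rho'>\rho}\K_{\rho'}$, they are nondecreasing and right continuous in $\rho$.

\begin{Prop}\label{prop:bounds}
If $r>0$ and $\{|z|\leq r\}\subset\{F\leq\rho\}\subset\{|z|\leq R\}$, then with $m=\lceil j/2n\rceil$
\[
\pi r^2m-C_0\leq\sigma_j(\rho)\leq\pi R^2m+C_0 .
\]
\end{Prop}

\begin{proof}
\emph{Upper bound.} Let $\pi m<b<\pi(m+1)$ and $R'>R$. There is $\kappa\in\K_\rho$ with $\kappa(F(z))\geq b(|z|^2-R'^2)$ for all $z$. Thus $\A_{K_\kappa}\leq q_1+bR'^2+C_0$, where
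\[
q_s(z)=\int z^*\lambda_0-b\int\chi_s|z|^2dt .
\]
By Lemma \ref{lem:limit}(b) the quadratic forms $q_s$ are nondegenerate on $E_N$ for large $N$. So $q_1$ has the signature of $q_0=\sum(\pi k-b)|z_k|^2$, and $q_1\leq0$ on a subspace of codimension $2n(N-m)\leq2nN-j$. For $c>bR'^2+C_0$ the set $\{\A_{K_\kappa}\geq c\}$ misses this subspace. Hence $\sigma_j(\rho)\leq bR'^2+C_0$. Now let $b\to\pi m$ and $R'\to R$.

\emph{Lower bound.} Given $\kappa\in\K_\rho$, choose a smooth convex function $g\geq0$ which vanishes on $[0,r^2]$, is affine with slope $b\notin\pi\Z$ near $\infty$, and satisfies $g(|z|^2)\geq\kappa(F(z))$. Put $K=\chi(t)g(|z|^2)$ and $c_k=c_k(K)$. By \eqref{eq:mono} it suffices to show $c_j\geq\pi r^2m$. We may assume $c_j<\infty$.

We have $K\leq C|z|^4$. On the span of the Fourier modes $1,\dots,N$, the embedding $H^{1/2}\subset L^4$ gives $\int|z|^4dt\leq C(\int z^*\lambda_0)^2$, with $C$ independent of $N$. So for a small $\eps>0$ independent of $N$ we have $\A_K\geq\eps/2$ on the sphere $\int z^*\lambda_0=\eps$ in this span. The sphere has genus $2nN$, and therefore $c_1>0$.

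A nonzero $1$-periodic orbit of $K$ has $|z|^2=s$ with $g'(s)=\pi p$ for an integer $p\geq0$. By convexity its action $a_p=sg'(s)-g(s)$ depends only on $p$. Moreover $a_0=0$, and $a_p\geq\pi pr^2$ because $g(s)\leq(s-r^2)g'(s)$. Orbits of positive action lie in $\{|z|\geq r\}$.

Suppose $c_k=c_{k+l}<\infty$, where $l=0$ or $l=2n$. Put $U=\emptyset$ in the first case and $U=\{|z|\geq r/2\}$ in the second. Apply Lemma \ref{lem:deform} to the constant family $K$ with $c=c_k-\delta^2/2$, and let $\delta\to0$ and $N\to\infty$. Since $X_K-2ib\chi z$ is bounded, Lemma \ref{lem:limit} yields a periodic orbit $z$ of action $c_k>0$ with $\ev(z)\in\overline{\C^n\setminus U}$. For $l=2n$ this is impossible. Thus each of $c_1,\dots,c_j$ equals some $a_p$ with $p\geq1$, and no value occurs more than $2n$ times. Hence some $p\geq m$ occurs, and $c_j\geq\pi r^2m$.
\end{proof}

A \emph{solution at level $\rho$} is a pair $(x,\eta)$ with $F(x)=\rho$, $\eta>0$ and $\phi_H(\phi_F^\eta(x))=x$. Its \emph{action} is
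\begin{equation}\label{eq:action}
\int_0^\eta\lambda_0(X_F)(\phi_F^s(x))\,ds+G(\phi_F^\eta(x)).
\end{equation}
Then $(-x,\eta)$ is a second solution with the same action.

\begin{Prop}\label{prop:spectral}
Let $\rho>F(0)$ be a regular value of $F$. Assume one of the following.
\begin{enumerate}
\item[(A)] Some primitive $\lambda$ of $\om$ on $\C^n$ satisfies $\lambda(X_F)>0$ on $F^{-1}(\rho)$.
\item[(B)] All the functions $\sigma_j$ are differentiable at $\rho$.
\end{enumerate}
Suppose that $\sigma=\sigma_j(\rho)>C_0$. Let $Z$ be the set of all $x$ which belong to a solution $(x,\eta)$ at level $\rho$ of action $\sigma$. Then $Z\neq\emptyset$. If $\sigma_{j+1}(\rho)=\sigma$, then $Z$ is infinite.
\end{Prop}

\begin{proof}
Suppose that one of the claims fails. If $Z$ is empty, put $l=0$ and $U=\emptyset$. Otherwise $Z$ is finite and $\sigma_{j+1}(\rho)=\sigma$. Then put $l=1$, and let $U$ be a union of small disjoint closed balls of equal radius centered at the points of $Z$. In both cases $\gen(U)\leq l$, $Z$ lies in the interior of $U$, and $\sigma_{j+l}(\rho)=\sigma$.

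\emph{Step 1: approximate solutions.} For $\eps>0$ define $c$ and $\delta>0$ by
\[
c=\sigma-\eps,\qquad\delta^2=\sigma_{j+l}(\rho+\eps)-\sigma+2\eps .
\]
By right continuity $\delta\to0$ as $\eps\to0$. Choose $\kappa\in\K_{\rho+\eps}$ with $c_{j+l}(K_\kappa)<c+\delta^2$. By \eqref{eq:mono} we may enlarge $\kappa$ so that $\kappa\geq1$ on $[\rho+2\eps,\infty)$. The functions
\[
\kappa^\tau(s)=(2-\tau)\,\kappa\big(s+(1-\tau)\eps\big),\qquad\tau\in[0,1],
\]
belong to $\K_\rho$ and satisfy
\[
\kappa^\tau\geq\kappa^1=\kappa,\qquad-\p_\tau\kappa^\tau\geq\tfrac12\kappa^\tau+\eps(\kappa^\tau)' .
\]
Lemma \ref{lem:deform} applies to $K^\tau=K_{\kappa^\tau}$ and gives pairs $(\tau_N,z_N)$.

Keep $\eps$ fixed. The third condition in \eqref{eq:almost} bounds $\int\chi\,\kappa(F(z_N))dt$, and hence $\int\chi|z_N|^2dt$. Since $|X_{K^\tau}|\leq C(1+\chi|z|)$, the second condition then bounds $\|\dot z_N\|$. Thus $z_N$ is bounded in $H^1$. We may assume $\tau_N\to\tau$, and we put $\kappa_\eps=\kappa^\tau$. Lemma \ref{lem:limit}(a) yields a loop $z_\eps\in H^1$ with
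\begin{gather}
\dot z_\eps=\chi\,\kappa_\eps'(F(z_\eps))X_F(z_\eps)+X_H(t,z_\eps)+w_\eps,\qquad\|w_\eps\|\leq\delta,\label{eq:ode}\\
\tfrac12\int\chi\,\kappa_\eps(F(z_\eps))\,dt+\eps\eta_\eps\leq\delta^2,\qquad\text{where }\ \eta_\eps=\int\chi\,\kappa_\eps'(F(z_\eps))\,dt,\label{eq:small}\\
c\leq\A_{K_{\kappa_\eps}}(z_\eps)\leq c+\delta^2,\qquad\dist(\ev(z_\eps),\C^n\setminus U)\leq2\delta.\label{eq:level}
\end{gather}

\emph{Step 2: bounds as $\eps\to0$.} By \eqref{eq:small}, for small $\eps$ we have $F(z_\eps(t))<\rho+2\eps$ at some $t\in(\frac13,\frac23)$. On $[0,\frac23]$ we have $\frac d{dt}F(z_\eps)=dF(w_\eps)$. Since $\{F\leq\rho+1\}$ is compact, $F(z_\eps)$ varies by $O(\delta)$ on this interval. On $[\frac23,1]$ we have $|\dot z_\eps|\leq C+|w_\eps|$. So the loops $z_\eps$ are uniformly bounded. If $\eta_\eps>0$, then $F(z_\eps)>\rho$ somewhere in $(\frac13,\frac23)$. Hence
\begin{equation}\label{eq:near}
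\eta_\eps>0\quad\Longrightarrow\quad|F(z_\eps)-\rho|\leq2\eps+O(\delta)\ \text{ on }[0,\tfrac23].
\end{equation}

We claim that $\eta_\eps$ is bounded. In case (B) this follows from $\eta_\eps\leq\delta^2/\eps$. In case (A), \eqref{eq:ode} and \eqref{eq:near} give $\int z_\eps^*\lambda\geq\eta_\eps/C-C$ with $C>0$ independent of $\eps$. On the other hand $\int z_\eps^*\lambda=\int z_\eps^*\lambda_0$ is bounded, by \eqref{eq:small} and \eqref{eq:level}. This proves the claim.

\emph{Step 3: the limit.} Along a sequence $\eps\to0$ we have $z_\eps(0)\to x$ and $\eta_\eps\to\eta\geq0$. Let $s_\eps(t)=\int_0^t\chi\,\kappa_\eps'(F(z_\eps))$. The coefficient $\dot s_\eps$ of $X_F$ in \eqref{eq:ode} is bounded in $L^1$. So Gronwall's inequality gives
\[
z_\eps(t)-\phi_F^{s_\eps(t)}(x)\longrightarrow0\qquad\text{uniformly on }[0,\tfrac23].
\]
Likewise $z_\eps(t)\to\phi_H^t(\phi_F^\eta(x))$ uniformly on $[\frac23,1]$. It follows that $\phi_H(\phi_F^\eta(x))=x$ and $\ev(z_\eps)\to x$. Inserting \eqref{eq:ode} into the action functional and using \eqref{eq:small}, we see that $\A_{K_{\kappa_\eps}}(z_\eps)$ converges to \eqref{eq:action}. By \eqref{eq:level} this number is $\sigma$. Since $\sigma>C_0$ we have $\eta>0$, and then $F(x)=\rho$ by \eqref{eq:near}. Thus $x\in Z$. But \eqref{eq:level} gives $x\in\overline{\C^n\setminus U}$, a contradiction.
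\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ae}}

For Theorem \ref{thm:main}, choose an even function $F$ which is negative inside $S$, positive outside, has $0$ as a regular value, and equals $|z|^2$ near infinity. Put $\rho=0$ and $\rho_1=1$. Let $\lambda$ be a primitive as in the definition of restricted contact type. Then $\lambda(X_F)$ has constant sign on $S$. The sign is positive because $\int_S\lambda\wedge\om^{n-1}>0$ by Stokes' theorem. So (A) holds.

For Theorem \ref{thm:ae} it suffices to treat the levels below an arbitrary integer $\rho_1$. We change $F$ on $\{F>\rho_1\}$ so that it stays even and greater than $\rho_1$ there, and equals $|z|^2$ near infinity.

In both cases join the identity to $\psi^{-1}$ in $D_{\om,\Z/2}$ by an isotopy which is constant outside a compact subinterval of $(\frac23,1)$. Its Hamiltonian is even. Cutting it off outside a large ball, we obtain $H$ as in Section 2 with $\phi_H\circ\psi=\mathrm{id}$ on $\{F\leq\rho_1\}$. For $\rho<\rho_1$ the solutions at level $\rho$ are then the pairs with $\phi_F^\eta(x)=\psi(x)$. They are therefore chords, and action and area differ by at most $C_0$.

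The functions $\sigma_j$ are monotone, and they are finite by Proposition \ref{prop:bounds}. By the theorems of Lebesgue and Sard, almost every $\rho\in(F(0),\rho_1)$ is a regular value satisfying (B). It remains to derive (i)--(iii) whenever Proposition \ref{prop:spectral} applies.

Write $\sigma_j=\sigma_j(\rho)$. By Proposition \ref{prop:bounds} there is $j_0$ with $\sigma_j>C_0$ for $j\geq j_0$. If $\sigma_j=\sigma_{j+1}$ for some $j\geq j_0$, there are infinitely many leaf-wise intersection points and $\nu(T)=\infty$ for $T\geq\sigma_j+C_0$. Then all three statements hold.

Otherwise the $\sigma_j$ with $j\geq j_0$ are distinct, and each is the action of two chords with opposite initial points. Consider the pairs consisting of the initial point and the action of a chord. By Proposition \ref{prop:bounds} at least $4nm-2j_0$ of these pairs have action in $(C_0,\pi R^2m+C_0]$. This proves (ii).

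Now suppose that there are finitely many leaf-wise intersection points $x$. If the leaf through $x$ is not closed, at most one chord starts at $x$. If it is closed, the actions of the chords starting at $x$ have the form $b_x+p\,a(x)$, $p=0,1,2,\dots$. So the number of pairs with initial point $x$ and action in $(C_0,T]$ is $T/a(x)+O(1)$ if the leaf is closed with $a(x)>0$, and $O(1)$ otherwise. Letting $T\to\infty$ proves (iii). Finally, (iii) implies (i).\qed

\section{Proof of Theorem \ref{thm:none}}

We use the coordinates $\mu_j=\frac12|z_j|^2$ and $\varphi_j=\arg z_j$. Then $\lambda_0=\mu\cdot d\varphi$, and a function $f(\mu)$ has $X_f=\nabla f\cdot\p_\varphi$.

\subsection*{The sphere}
Put
\[
|\mu|=\sum\mu_j,\qquad\ell=\mu_1-\frac{\mu_2+\dots+\mu_n}{n-1},\qquad f_0=\frac{\ell}{|\mu|}+8(|\mu|-1)^3 .
\]
On each ray from the origin $f_0$ has exactly one zero, and there $\frac12\leq|\mu|\leq\frac32$. The radial derivative is positive unless $|\mu|=1$. At a zero with $|\mu|=1$ we have $\ell=0$ and $df_0=d\ell$, which vanishes nowhere on $\C^n\setminus\{0\}$. So $S_0=\{f_0=0\}$ is a symmetric real analytic hypersurface. It is the smooth limit of the star-shaped spheres $\{f_0+\eps(|\mu|-1)=0\}$ as $\eps\searrow0$.

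Since $\mu$ is constant along leaves, a leaf-wise intersection point would have $\mu_1=\dots=\mu_n$. Then $\ell=0$ and $|\mu|=1$, so its leaf is an orbit of $X_\ell$. The coefficients of $\ell$ add up to zero, so the nonzero product $z_1\cdots z_n$ is constant on this leaf. But $\psi$ changes the sign of the product. This proves (i).

\subsection*{The contact type hypersurface}
Let $n=2$. The form $\lambda_0$ is positive on the leaves of $S_0$ except on the torus over $p=(\frac12,\frac12)$. We change the topology of $S_0$ so that a closed $1$-form can correct this. The handles we use are a circle invariant variant of those of Weinstein \cite{We}.

\emph{Step 1: four toric pieces.} In the quadrant $\{\mu_1,\mu_2\geq0\}$ consider the graph with vertices
\[
v_0=(0,0),\qquad v_1=(6,0),\qquad v_2=(0,6),\qquad v_3=(1,3)
\]
and straight edges $v_0v_3$, $v_1v_3$, $v_2v_3$, $v_1v_2$. We choose disjoint compact neighborhoods $\Omega_j$ of $v_j$ in the quadrant, star-shaped about $v_j$, with smooth relative boundaries $\Gamma_j$.

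Let $\Gamma_0=\{f_0=0\}$. Let $\Omega_2$ be a small half disc and $\Omega_3$ a small disc. Let $\Gamma_1$ be the graph of a smooth positive function in polar coordinates about $v_1$, contained in a small neighborhood of the triangle with vertices $v_1$, $(2,2)$, $(4,4)$. We require that it crosses the diagonal with cubic tangency at $(2,2)$ and $(4,4)$, and that it lies above the diagonal between these points and below it elsewhere. This is possible because the diagonal is itself a graph in these polar coordinates.

Write $\bigcup\Omega_j=\{f\leq0\}$, where $f$ is smooth with regular zero set $\bigcup\Gamma_j$. Then:
\begin{enumerate}
\item[(a)] $(\mu-v_j)\cdot\nabla f>0$ on $\Gamma_j$, except at $p\in\Gamma_0$, where it vanishes;
\item[(b)] the curves $\Gamma_j$ are tangent to the diagonal wherever they meet it;
\item[(c)] the edge $v_iv_j$ meets only $\Omega_i$ and $\Omega_j$, and its part in $\{f\geq0\}$ is a compact segment in $\{0<\mu_1<\mu_2\}$.
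\end{enumerate}
The preimages of the $\Gamma_j$ in $\C^2$ are smooth connected hypersurfaces. The primitive $\alpha_j=(\mu-v_j)\cdot d\varphi$ of $\om$ is smooth near the preimage of $\Omega_j$. By (a) we have $\alpha_j(X_f)>0$ over $\Gamma_j\setminus\{p\}$.

\emph{Step 2: handles along the edges.} Fix an edge $v_iv_j$. Let $u=v_j-v_i$, and let $u^\perp$ be its rotation by a right angle. Define $s,m,\theta,\xi,\varrho$ by
\[
\mu=v_i+su+mu^\perp,\qquad\theta=u\cdot\varphi\in\R/2\pi\Z,\qquad\xi=u^\perp\cdot d\varphi,\qquad\varrho=m^2+\theta^2,
\]
where $\theta$ is represented in $[-\pi,\pi]$. Then $\alpha_i=s\,d\theta+m\xi$ and $\alpha_j=\alpha_i-d\theta$. For each of the four edges $u_1+u_2$ is even, so $\theta$ is invariant under $z\mapsto-z$.

Let $[s_-,s_+]\subset(0,1)$ correspond to the segment in (c). For small $\delta>0$ the part of it where $f\leq\delta$ consists of two short intervals, with $\p_sf>0$ on the first and $\p_sf<0$ on the second. Choose a smooth nondecreasing function $b(s)$ which is $0$ near $(-\infty,s_-]$ and $1$ near $[s_+,\infty)$. We require $(s-b)\p_sf>0$ on the two intervals, and $b'>0$ on the part of the edge where $f\geq\delta$. On $\{|\theta|<\pi\}$ the form
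\[
\alpha_{ij}=\alpha_i-d(b(s)\theta)=(s-b)\,d\theta-b'\theta\,ds+m\xi
\]
is a primitive of $\om$. Since $X_\theta=-\p_s$, it satisfies
\begin{equation}\label{eq:handle}
\alpha_{ij}(X_f)=(s-b)\p_sf+m\p_mf,\qquad\alpha_{ij}(X_\varrho)=2m^2+2b'\theta^2 .
\end{equation}

Let $\Pi$ be the rectangle $s_--\delta\leq s\leq s_++\delta$, $|m|\leq2\eps$. We take $\delta$ small and then $\eps$ much smaller. The four rectangles are then disjoint, lie in $\{0<\mu_1<\mu_2\}$, and meet no vertex and no other edge. Also $f<0$ on their short sides. By compactness we may further assume that on $\Pi$
\begin{equation}\label{eq:rect}
\alpha_{ij}(X_f)>0\ \text{ where }0\leq f\leq\delta,\qquad b'>0\ \text{ where }f\geq\delta,
\end{equation}
and that $b=0$ near $\Gamma_i\cap\Pi$ and $b=1$ near $\Gamma_j\cap\Pi$.

In the $(f,\varrho)$-plane let $\Lambda$ be a smooth curve made of the half lines $\{f=0,\ \varrho\geq2\eps^2\}$ and $\{f\geq\delta,\ \varrho=\eps^2\}$ and a convex arc joining them, with $\varrho>\eps^2$ for $f<\delta$. Define $S$ by the condition $(f,\varrho)\in\Lambda$ over each rectangle, and by $f=0$ elsewhere. The two conditions agree near the long sides of the rectangles, and neither holds near the short sides.

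Over $\Pi$ the outward conormal of $S$ is $k_1df+k_2d\varrho$ with $k_1,k_2\geq0$. Here $k_1>0$ if $f<\delta$, and $k_1=0<k_2$ if $f\geq\delta$. By \eqref{eq:handle} and \eqref{eq:rect},
\[
\alpha_{ij}(k_1X_f+k_2X_\varrho)>0
\]
on the part of $S$ over $\Pi$ where $\varrho<4\eps^2$. In particular the conormal does not vanish, so $S$ is smooth. It arises from the four toric hypersurfaces by removing thin neighborhoods of finitely many circles and joining the boundary tori in pairs, along the edges of a connected graph. Hence $S$ is connected. It is invariant under $z\mapsto-z$ and encloses the origin, so it is symmetric.

Where $2\eps^2<\varrho<4\eps^2$, the form $\alpha_{ij}$ agrees on $S$ with $\alpha_i$ over $\Gamma_i$ and with $\alpha_j$ over $\Gamma_j$. So these forms glue to a primitive $\alpha$ of $\om|_S$. It is positive on the leaves, except over $p$, where it vanishes on them.

\emph{Step 3: a closed form.} The graph cuts the quadrant into three triangles and an unbounded face. We assign to them the following closed forms.
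\[
\begin{array}{c|c|c|c}
v_0v_1v_3&v_0v_2v_3&v_1v_2v_3&\text{unbounded face}\\\hline
2\,d\varphi_1&-6\,d\varphi_2&-3\,d\varphi_1+3\,d\varphi_2&0
\end{array}
\]
Each is smooth on the part of $S$ over its face, because $S$ has no points over the vertices. Across the edges $v_0v_3$, $v_1v_3$, $v_2v_3$, $v_1v_2$ the coefficients jump, up to sign, by
\[
(2,6),\qquad(5,-3),\qquad(3,-9),\qquad(-3,3).
\]
Each jump is parallel to its edge. So the forms $\beta_\pm$ on the sides $\pm m>0$ of an edge satisfy $\beta_+-\beta_-=k\,d\theta$ with a constant $k$.

The hypersurface $S$ lies over the edge only inside $\Pi$, and there $\varrho\geq\eps^2$. So on the part of $S$ over $\Pi\cap\{|m|<\eps\}$ the angle $\theta$ is nonzero and has a smooth lift $\hat\theta\in(0,2\pi)$. Let $h(m)$ be a smooth function equal to $0$ for $m\leq-\eps/2$ and to $1$ for $m\geq\eps/2$. Then $\beta_-+k\,d(h(m)\hat\theta)$ interpolates between $\beta_-$ and $\beta_+$. We obtain a closed $1$-form $\beta$ on $S$.

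The point $p$ lies inside the triangle $v_0v_1v_3$, and $\nabla f(p)$ is a positive multiple of $(1,-1)$. Hence $\beta(X_f)>0$ over $p$. By compactness $\alpha+t\beta$ is positive on all leaves for small $t>0$. Thus $S$ is of contact type.

\emph{Step 4: there is no leaf-wise intersection point.} Over a neighborhood of the diagonal, $S$ is given by $f=0$. By (b) the leaf through a point with $\mu_1=\mu_2$ is the circle $(e^{it}z_1,e^{-it}z_2)$. So $S\cap\{\mu_1=\mu_2\}$ is a union of leaves, and the sign of $\mu_1-\mu_2$ is constant on every leaf. The map $\psi(z)=(z_2,-z_1)$ reverses this sign. On the leaves with $\mu_1=\mu_2$ the nonzero product $z_1z_2$ is constant, and $\psi$ changes its sign. This proves (ii).\qed

\section{Proof of Theorem \ref{thm:two}}

Let
\[
Q(z)=2|z_1|^2-|z_2|^2,\qquad R_t(z)=(e^{2it}z_1,e^{-it}z_2,z_3,\dots,z_n),
\]
so that $R_t$ is the flow of $Q/2$. Our hypersurface will be a large piece of a level set of $Q$, closed off far from the origin. The map $\psi$ will change slowly from one linear map near the origin to another one far away. Call $A\in\mathrm{Sp}(2n)$ \emph{regular} if $Az=R_tz$ with $t\in\R$ and $z\neq0$ implies $Q(z)\neq0$.

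\begin{Lemma}\label{lem:path}
There is a continuous path $A_s$, $s\in[0,1]$, of regular maps with the following properties.
\begin{enumerate}
\item[(a)] $A_0z=R_tz$ holds for some $t$ if and only if $z\in\R\cdot(i,0,\dots,0)$.
\item[(b)] If $|(A_1z)_j|=|z_j|$ for all $j$, then $|z_1|=\dots=|z_n|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first work in $\C^2$. Suppose that $A$ is symplectic and $t_0$ is a simple zero of $\det(A-R_t)$. Put $L=R_{-t_0}A-1$. Then $\ker L$ is a real line $\R z$, and the vector $\frac d{dt}\big|_{t_0}R_{-t}Az=-X_{Q/2}(z)$ is not in the image of $L$. This image is the $\om$-orthogonal complement of $z$. Hence $Q(z)=\om(z,X_{Q/2}(z))\neq0$. So $A$ is regular if all zeros of $\det(A-R_t)$ are simple.

For $\tau\in[0,1]$ let
\[
M=\begin{pmatrix}\tau&(1-\tau)/2\\-1-\tau&\tau/2\end{pmatrix},\qquad M^{-T}=\begin{pmatrix}\tau&2+2\tau\\\tau-1&2\tau\end{pmatrix}.
\]
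Let $B_\tau\in\mathrm{Sp}(4)$ be the map $x+iy\mapsto Mx+iM^{-T}y$, followed by multiplication of the second coordinate by $-i$. Put $Y=\diag(\cos2t,\sin t)$ and $W=\diag(\sin2t,\cos t)$. Then
\[
\det(B_\tau-R_t)=\det\begin{pmatrix}M-Y&W\\-W&M^{-T}-Y\end{pmatrix}=2P(\sin t),
\]
where
\[
P(u)=(1-\tau)^2-\tfrac54(1+\tau)^2u+4\tau u^2-3\tau u(1-u^2).
\]
This follows by inserting the blocks into the identity
\[
\det\begin{pmatrix}A&W\\-W&B\end{pmatrix}=\det A\det B+(\det W)^2+\tr\big(\adj(A)\,W\adj(B)\,W\big)
\]
for $2\times2$ matrices.

On $[-1,0)$ all four terms of $P$ are nonnegative and the second is positive. On $[0,1]$ the polynomial is convex, with $P(0)=(1-\tau)^2\geq0$ and $P(1)=-\frac14(1+\tau)^2<0$. So $P$ has exactly one zero in $[-1,1]$. It is simple and lies in $[0,1)$. Therefore all zeros of $P(\sin t)$ are simple, and $B_\tau$ is regular.

For $\tau=1$ the zeros are $t\in\pi\Z$. For these $t$ both $B_1$ and $R_t$ fix $(i,0)$, so this vector spans $\ker(B_1-R_t)$. For $\tau=0$ we have $B_0(z_1,z_2)=(Dz_2,iz_1)$, where $D(x+iy)=x/2+2iy$.

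On $\C^n=\C^2\oplus\C^{n-2}$ the maps $B_\tau\oplus(-1)$ are again regular, and $A_0=B_1\oplus(-1)$ satisfies (a). They form the first half of the path. For the second half write $z'=(z_2,\dots,z_n)$. For $V\in U(n-1)$ put
\[
A^V(z)=\big(-D(Vz')_2,\ iz_1,\ (Vz')_3,\dots,(Vz')_n\big),
\]
where the entries of $Vz'$ are numbered from $2$ to $n$. For $V=-1$ this is $B_0\oplus(-1)$.

If $A^Vz=R_tz$, then $|z_2|=|z_1|$. If in addition $Q(z)=0$, then $z_1=z_2=0$ and $Vz'=z'$. So $A^V$ is regular whenever $1$ is not an eigenvalue of $V$. Such $V$ form a path connected set. We can therefore end the path at the map given by $(Vz')_j=\zeta z_{j+1}$, where $z_{n+1}=z_2$, $|\zeta|=1$ and $\zeta^{n-1}\neq1$. This map satisfies (b).
\end{proof}

By regularity and compactness there is $\eps\in(0,1)$ such that for all $s$, $t$ and $z\neq0$
\begin{equation}\label{eq:gap}
|Q(z)|\leq\eps|z|^2\quad\Longrightarrow\quad|A_sz-R_tz|>\eps|z| .
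\end{equation}

\begin{Lemma}\label{lem:slow}
There are $\psi\in D_{\om,\Z/2}$ and $r>1$ such that $\psi=A_0$ on $\{|z|\leq1\}$ and $\psi=A_1$ on $\{|z|\geq r\}$, and such that for every $z$ there is $s$ with $|\psi(z)-A_sz|\leq\eps|z|$.
\end{Lemma}

\begin{proof}
For a fine subdivision $0=s_0<\dots<s_p=1$ we can write $A_{s_k}=A_{s_{k-1}}\phi_{q_k}$ with small quadratic forms $q_k$. Fix a smooth function $b$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put $r_k=2^{(p+2)(k-1)}$, and let $g_k$ be the time one map of $b(|z|/r_k)q_k(z)$. The vector field of this Hamiltonian is bounded by $C\|q_k\|\,|z|$, where $C$ depends only on $b$. If the subdivision is fine enough, its flow up to time one therefore moves $z$ by at most $\eps'|z|$, where $\eps'\leq\frac12$ and $\eps'\max_s\|A_s\|\leq\eps$. In particular $g_k$ is the identity for $|z|\leq r_k$ and equals $\phi_{q_k}$ for $|z|\geq4r_k$.

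Let $\psi=A_0g_1\cdots g_p$ and $r_{p+1}=\infty$. If $r_k\leq|z|\leq r_{k+1}$, the maps $g_l$ with $l>k$ fix $z$. Those with $l<k$ are applied to points of norm at least $2^{-p}r_k\geq4r_l$. Hence $\psi(z)=A_{s_{k-1}}g_k(z)$. The lemma follows with $r=4r_p$.
\end{proof}

Choose $0<u_0<\min(1/n,\eps/r^2)$ and a smooth nondecreasing function $h:\R\to(0,\infty)$ with $h(u)=u$ for $u\geq u_0$. Put
\[
S=\big\{z\neq0:\ |z|^2\,h\big(Q(z)/|z|^2\big)=\eps\big\}.
\]
The defining function is positive and homogeneous of degree two, and it depends only on the $|z_j|$. So $S$ is symmetric and star-shaped, and the $|z_j|$ are constant along its leaves. Let $z\in S$ be a leaf-wise intersection point of the map $\psi$ from Lemma \ref{lem:slow}.

Suppose that $Q(z)\leq u_0|z|^2$. Then $|z|^2\geq\eps/u_0>r^2$, so $\psi(z)=A_1z$. Lemma \ref{lem:path}(b) gives $Q(z)=|z|^2/n>u_0|z|^2$, a contradiction.

Hence $Q(z)>u_0|z|^2$. On this open cone the defining function is $Q$. So $Q(z)=\eps$ and $\psi(z)=R_tz$ for some $t$. If $|z|\geq1$, then $|Q(z)|\leq\eps|z|^2$, and \eqref{eq:gap} contradicts Lemma \ref{lem:slow}. Thus $|z|<1$ and $A_0z=R_tz$. By Lemma \ref{lem:path}(a),
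\[
z=\pm\big(i\sqrt{\eps/2},0,\dots,0\big).
\]
These two points lie on $S$ and are fixed by $\psi$. So they are exactly the leaf-wise intersection points.\qed

\end{document}
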